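\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vX}{\vec X}
\newcommand{\vY}{\vec Y}
\newcommand{\CM}{$\mathcal{C}$-$\mathcal{M}$}

\begin{document}
\title[The Calder\'on--Mityagin exponent]{Shift estimates, Calder\'on--Lozanovskii spaces and the Calder\'on--Mityagin exponent of lattice couples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far two arbitrary couples of Banach function lattices with the Fatou property are from having the relative Calder\'on--Mityagin property. This is measured by an exponent, the supremum of those $r$ for which an $l_r$-domination of $K$-functionals forces $y=Tx$. We show that the exponent is given by an inequality for interlaced disjoint functions, tested at each endpoint separately, and that it is always detected by Calder\'on--Lozanovskii spaces. No convexity, concavity, separability or symmetry is assumed. In particular, a couple whose Calder\'on--Lozanovskii spaces are $K$-monotone is of Calder\'on--Mityagin type $r$ for every finite $r$. This is a corrected form of a conjecture of Cwikel.

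As applications, we find the behaviour of the exponent under duality, convexification and change of weights. The Appendix shows that the complex method cannot replace the Calder\'on--Lozanovskii construction, and that the critical exponent cannot be included.
\end{abstract}

\maketitle

\section{Introduction}

Let $\vX=(X_0,X_1)$ and $\vY=(Y_0,Y_1)$ be Banach couples. To describe their relative interpolation spaces one has to decide, for $x\in X_0+X_1$ and $y\in Y_0+Y_1$, whether
\begin{equation}\label{orb}
y=Tx\quad\text{for some linear operator }T:\vX\to\vY,
\end{equation}
that is, for an operator with $\|T\|:=\max_i\|T\|_{X_i\to Y_i}<\infty$. An obvious necessary condition is
\begin{equation}\label{kmon}
K(t,y;\vY)\le C\,K(t,x;\vX),\qquad t>0,
\end{equation}
where $K(t,x;\vX)=\inf\{\|x_0\|_{X_0}+t\|x_1\|_{X_1}:x=x_0+x_1\}$. When it is also sufficient, the couples have the \textit{relative Calder\'on--Mityagin} (\CM) \textit{property}. The classical examples are $(L_1,L_\infty)$ \cite{Cal,Mit} and the weighted $L_p$-couples \cite{Spa}.

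Many couples fail this property, and Cwikel \cite{Cw76,Cw81,Cw84} proposed to measure the failure. The couples are of \textit{relative \CM\ type $r$} if \eqref{orb} follows from
\begin{equation}\label{Rr}
K(t,y;\vY)\le w(t)K(t,x;\vX),\quad t>0,\qquad w\in L_r(dt/t).
\end{equation}
All couples are of type $1$, while type $\infty$ is the \CM\ property.

For couples of Banach function lattices with the Fatou property, Cwikel \cite{Cw84} showed that type $r$ follows from the relative $r$-decomposability of the pairs $X_i,Y_i$. Astashkin and Nilsson \cite{AN} characterized the latter condition by upper and lower estimates. In particular, they found the supremum $s_{\max}(X,Y)$ of those $r$ for which infinite dimensional lattices $X,Y$ are relatively $r$-decomposable:
\begin{equation}\label{smax}
\frac1{s_{\max}(X,Y)}=\Big(\frac1{\delta(Y)}-\frac1{\sigma(X)}\Big)_+ .
\end{equation}
Here $\delta(Y)$ is the supremum of the exponents of upper estimates for $Y$, and $\sigma(X)$ is the infimum of the exponents of lower estimates for $X$. However, decomposability ignores the position of $X_0$ relative to $X_1$. For $r=\infty$ it is equivalent to the \CM\ property of \textit{all weighted versions} of the couples \cite{CNS}, and it is far from necessary for a given pair of couples.

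The closest earlier work on individual couples is due to Kalton \cite{Kal}. He introduced shift properties for interlaced block sequences and used them to characterize the \CM\ property for the rearrangement invariant couples $(X,L_\infty)$, and for other rearrangement invariant and sequence couples under separation hypotheses.

A different approach is to test a few explicit interpolation spaces. To disprove the \CM\ property one often exhibits a complex interpolation space which is not $K$-monotone; see, for instance, \cite{MS}. Cwikel conjectured that this is the only obstruction, but Masty\l o and Ovchinnikov \cite{MO} found counterexamples.

Our purpose is to solve the problem of the best exponent for all couples of function lattices with the Fatou property. We work with a discrete form of \eqref{Rr}, which admits more pairs $x,y$ and so defines a stronger property, called here \textit{strong type $r$}. Let $s(\vX,\vY)$ be the supremum of the admissible $r$. Theorem \ref{main} states that
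\[
1/s(\vX,\vY)=\max(\alpha_0,\alpha_1),
\]
where $\alpha_i$ is the best exponent in an inequality for sums of interlaced disjoint functions in $X_i$ and $Y_i'$. It also states that $s(\vX,\vY)$ is determined by the Calder\'on--Lozanovskii spaces $\rho(\vX)$, $\rho(\vY)$. Thus, for lattices, Cwikel's conjecture becomes true up to an arbitrarily small loss in the exponent, once power functions are replaced with all concave functions.

Some loss is unavoidable: the Appendix contains two couples which pass the Calder\'on--Lozanovskii test with $r=\infty$ and fail the relative \CM\ property. We do not decide whether this can happen with $\vX=\vY$. For the original relation \eqref{Rr} we claim only the sufficiency of our conditions.

The main difficulty is to produce a linear operator from an inequality for disjoint functions. As in \cite{Cw84}, we start with a sum of rank one operators $\sum f_n\otimes z_n$. Its norm may be large because of small pieces of $f_n$ and $z_n$, and these pieces depend on the vector to which the operator is applied. In Section \ref{Trim} we remove all of them at once. On a block of $k\kappa$ indices only $2^{k\kappa}$ pieces have to be removed from each function, and each of them lives $\kappa$ indices away from its own. If the $K$-functional is sufficiently lacunary, this distance outweighs the number of pieces. Section \ref{Proof} contains the proof of Theorem \ref{main}, and Section \ref{Appl} its applications.

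\section{Preliminaries and formulation of the main results}

\subsection{Lattice couples and orbits}

By a \textit{lattice} we mean a real Banach lattice of measurable functions on a $\sigma$-finite measure space, which has the Fatou property and contains an a.e.\ positive function. Its K\"othe dual $X'$ is again a lattice, and $X''=X$ isometrically. We write $\langle x,f\rangle=\int xf$ and $(f\otimes z)(x)=\langle x,f\rangle z$. A \textit{lattice couple} $\vX$ consists of two lattices on the same measure space. Its dual is $\vX'=(X_0',X_1')$, and $(X_1,X_0)$ is the \textit{reversed} couple. Put $J(t,x;\vX)=\max(\|x\|_{X_0},t\|x\|_{X_1})$. The duality of sums and intersections (see \cite{KPS,Mal}) gives
\begin{equation}\label{dual}
K(t,x;\vX)=\sup\{\langle|x|,f\rangle:\ f\ge0,\ J(1/t,f;\vX')\le1\}.
\end{equation}
In particular, if $K(t,x;\vX)\le\min(a,bt)$ for all $t$, then $\|x\|_{X_0}\le a$ and $\|x\|_{X_1}\le b$. We omit the couple from the notation when it is clear.

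For $x\in X_0+X_1$ and $y\in Y_0+Y_1$ let
\[
\|y\|_x:=\inf\{\|T\|:\ T:\vX\to\vY\text{ is positive and }|y|\le T|x|\}.
\]
This functional is monotone in $|y|$ and countably subadditive. If it is finite, then composing $T$ with two multiplication operators we get \eqref{orb}, with a positive operator when $x,y\ge0$. Rank one operators and \eqref{dual} show that
\begin{equation}\label{rankone}
\|y\|_x\le J(t,y;\vY)/K(t,x;\vX),\qquad t>0,\ x\neq0 .
\end{equation}

Let $\mathcal U$ be the set of non-zero continuous concave positively homogeneous functions $\rho:[0,\infty)^2\to[0,\infty)$ vanishing on the axes. The \textit{Calder\'on--Lozanovskii space} $\rho(\vX)$ consists of all $x$ such that $|x|\le\rho(u,v)$ for some non-negative $u\in X_0$, $v\in X_1$. We will use two classical theorems.

\textit{Ovchinnikov's theorem} \cite{Ov76} (see also \cite{Nil,Mal}). If $\vX,\vY$ are lattice couples and $\rho\in\mathcal U$, then each $T:\vX\to\vY$ maps $\rho(\vX)$ into $\rho(\vY)$.

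\textit{$K$-divisibility} \cite{BK}. If $K(\cdot,y)\le\sum_j\psi_j$, where the $\psi_j\ge0$ are concave and $\sum_j\psi_j(1)<\infty$, then $y=\sum_jy_j$ in $Y_0+Y_1$ with $K(\cdot,y_j)\le\gamma\psi_j$. Here $\gamma$ is an absolute constant.

\subsection{The Calder\'on--Mityagin exponent}

\begin{definition}
Let $0<r\le\infty$. We write $xS_ry$ if there are points $t_n>0$ and a non-negative sequence $w=(w_n)\in l_r$ such that
\begin{equation}\label{Sr}
K(t,y;\vY)\le\sup_n\,w_nK(t_n,x;\vX)\min(1,t/t_n),\qquad t>0.
\end{equation}
The couples $\vX,\vY$ are of \textit{strong type $r$} if $xS_ry$ implies \eqref{orb}. The supremum $s(\vX,\vY)$ of such $r$ is their \textit{Calder\'on--Mityagin exponent}. The pair $\rho(\vX),\rho(\vY)$ is \textit{$r$-monotone} if $x\in\rho(\vX)$ and $xS_ry$ imply $y\in\rho(\vY)$.
\end{definition}

The relation $S_\infty$ is just \eqref{kmon}, so $\infty$-monotonicity is $K$-monotonicity. Relation \eqref{Rr} implies \eqref{Sr} with $t_n=2^n$, $n\in\mathbb Z$, and $w_n=2K(2^n,y)/K(2^n,x)$. Hence strong type $r$ implies relative \CM\ type $r$. The freedom to adapt the points $t_n$ to $x$ is modelled on Janson's spaces \cite{Jan} and on Ovchinnikov's description of orbits in $L_p$-couples \cite{Ov05}.

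\subsection{Shift estimates}

The next notion adapts Kalton's interlaced sequences \cite{Kal} to a couple with no distinguished basis. The order of supports is replaced with the order of the values of the parameter $t$ at which the functions live.

\begin{definition}\label{shift}
An \textit{interlaced system of length $N$} consists of positive numbers
\[
a_1<b_1<c_1<d_1<a_2<\dots<c_N<d_N,
\]
each at least twice the preceding one, pairwise disjoint functions $0\le x_j\in X_0\cap X_1$, and pairwise disjoint functions $0\le g_j\in Y_0'\cap Y_1'$, such that for $1\le j\le N$
\[
a_j\|x_j\|_{X_1}\le1\le K(b_j,x_j;\vX),\qquad
d_j^{-1}\|g_j\|_{Y_1'}\le1\le K(1/c_j,g_j;\vY').
\]
The couples satisfy a \textit{shift $\alpha$-estimate}, $0\le\alpha\le1$, if for some $C_0\ge1$ and all such systems
\begin{equation}\label{shiftest}
N^{1-\alpha}\le C_0\Big\|\sum_{j=1}^Nx_j\Big\|_{X_0}\Big\|\sum_{j=1}^Ng_j\Big\|_{Y_0'}.
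\end{equation}
We denote by $\alpha_0(\vX,\vY)$ the infimum of these $\alpha$, and by $\alpha_1(\vX,\vY)$ the same quantity for the reversed couples.
\end{definition}

Since $\|x_j\|_{X_0}\ge1$ and $\|g_j\|_{Y_0'}\ge1$, the shift $1$-estimate always holds.

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\vX,\vY$ be lattice couples and $1\le s\le\infty$. The following conditions are equivalent:

$(i)$ $\vX,\vY$ are of strong type $r$ for every $r<s$;

$(ii)$ for every $r<s$ there is a constant $C$ such that \eqref{Sr} implies $\|y\|_x\le C\|w\|_{l_r}$;

$(iii)$ the pair $\rho(\vX),\rho(\vY)$ is $r$-monotone for all $r<s$ and $\rho\in\mathcal U$;

$(iv)$ $\alpha_0(\vX,\vY)\le1/s$ and $\alpha_1(\vX,\vY)\le1/s$.

In particular, $1/s(\vX,\vY)=\max_{i=0,1}\alpha_i(\vX,\vY)$.
\end{theorem}

No uniformity is assumed in $(i)$ or $(iii)$. By $(ii)$, the exponent does not change if we require positive operators with uniformly controlled norms. Taking $s=\infty$, we obtain the announced form of Cwikel's conjecture.

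\begin{corollary}
If every Calder\'on--Lozanovskii space of a lattice couple is $K$-monotone, then this couple is of strong type $r$, and hence of \CM\ type $r$, for every $r<\infty$.
\end{corollary}

\section{Trimming sums of rank one operators}\label{Trim}

We begin with an alternative: either a convex combination of given functionals becomes small after a set is deleted, or there are disjoint functions which prevent this.

\begin{lemma}\label{alt}
Let $\vec Z$ be a lattice couple, and let $F_1,\dots,F_m\in Z_0'\cap Z_1'$ be non-negative functions with pairwise disjoint supports $\Omega_1,\dots,\Omega_m$. For any positive numbers $\tau_1,\dots,\tau_m$ and $\theta$, at least one of the following holds.

$(A)$ There are a convex combination $F$ of the $F_\nu$ and a measurable set $E$ such that $\|F\chi_{E^c}\|_{Z_0'}\le2\theta$ and $\|F\chi_{E\cap\Omega_\nu}\|_{Z_1'}\le2\tau_\nu$ for all $\nu$.

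$(B)$ There are $u_\nu\ge0$ supported in $\Omega_\nu$ such that $\langle u_\nu,F_\nu\rangle\ge1$ and $\tau_\nu\|u_\nu\|_{Z_1}\le2$ for all $\nu$, and $\theta\|\sum_\nu u_\nu\|_{Z_0}\le2$.
\end{lemma}

\begin{proof}
We may assume that all $F_\nu\ne0$ and work on $\bigcup\Omega_\nu$. Let $V$ be the lattice with the norm $\sum_\nu\tau_\nu\|u\chi_{\Omega_\nu}\|_{Z_1}$. Then $\|F\|_{V'}=\max_\nu\tau_\nu^{-1}\|F\chi_{\Omega_\nu}\|_{Z_1'}$. Put
\[
\mathcal B=\{u\ge0:\ \theta\|u\|_{Z_0}\le1,\ \|u\|_V\le1\}.
\]
If the convex set $\{(\langle u,F_\nu\rangle)_{\nu=1}^m:u\in\mathcal B\}$ meets $[1/2,\infty)^m$, we get $(B)$ with $u_\nu=2u\chi_{\Omega_\nu}$. Otherwise, separation in $\mathbb R^m$ gives a convex combination $F$ with $\langle u,F\rangle\le1/2$ on $\mathcal B$. By \eqref{dual}, $F=F'+F''$ with $\|F'\|_{Z_0'}\le\theta$ and $\|F''\|_{V'}\le1$. Then $(A)$ holds with $E=\{|F''|>F/2\}$.
\end{proof}

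The following proposition is the key step of the paper.

\begin{proposition}\label{trim}
Let $\vX,\vY$ satisfy \eqref{shiftest}. Let $N\ge4$, $k\ge2$, $H\ge1$ and $L$ be integers with $1\le L\le N\le k^H$, and put
\[
\Theta=(1+\log_2N)^2,\qquad\beta=9000\,C_0\Theta k^\alpha .
\]
Let $t_1,\dots,t_L>0$ satisfy $t_{n+1}\ge2Nt_n$. Suppose that each of the sequences $(f_n)_{n=1}^L$, $(z_n)_{n=1}^L$ consists of pairwise disjoint non-negative functions and
\[
J(1/t_n,f_n;\vX')\le1,\qquad J(t_n,z_n;\vY)\le1 .
\]
Then there are $0\le\tilde f_n\le f_n$ and $0\le\tilde z_n\le z_n$ such that
\begin{equation}\label{norm}
\Big\|\sum_{n=1}^L\tilde f_n\otimes\tilde z_n\Big\|_{X_0\to Y_0}\le1+4\Theta\beta^H .
\end{equation}
Moreover, $f_n-\tilde f_n\le\sum_{\kappa=1}^{n-1}f_{n,\kappa}$ and $z_n-\tilde z_n\le\sum_{\kappa=1}^{L-n}z_{n,\kappa}$, where the summands are non-negative and
\begin{equation}\label{err}
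J(1/t_{n-\kappa},f_{n,\kappa};\vX')\le2N^22^{k\kappa},\qquad
J(t_{n+\kappa},z_{n,\kappa};\vY)\le2N^22^{k\kappa}.
\end{equation}
\end{proposition}

\begin{proof}
For a non-empty set $S\subset\{1,\dots,L\}$ let
\begin{align*}
\lambda(S)&=\max\big(1/N,\ \min\{\|F\|_{X_0'}:F\in\operatorname{conv}(f_n)_{n\in S}\}\big),\\
\mu(S)&=\max\big(1/N,\ \min\{\|G\|_{Y_0}:G\in\operatorname{conv}(z_n)_{n\in S}\}\big).
\end{align*}
These numbers lie in $[1/N,1]$. They do not increase when $S$ is enlarged or the functions are decreased. A \textit{block of height $h$} is a non-empty set of the form $(ik^h,(i+1)k^h]\cap\{1,\dots,L\}$, $i\in\mathbb Z$. We will decrease the functions in $H$ stages, so that after stage $h$
\begin{equation}\label{inv}
|S|\lambda(S)\mu(S)\le\beta^h\quad\text{whenever $S$ lies in a block of height $h$.}
\end{equation}
For $h=0$ this is true at the outset.

Let stage $h-1$ be completed, and let $f_n,z_n,\lambda(\cdot),\mu(\cdot)$ refer to the current functions. Fix a non-empty subset $S$ of a block of height $h$. This block is the union of at most $k$ consecutive blocks $B_1,B_2,\dots$ of height $h-1$. All of them, except possibly the last, have $\kappa:=k^{h-1}$ elements. We first find deletions which ensure \eqref{inv} for this one set $S$.

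\textit{Step 1: selection of blocks.} Put $S_j=S\cap B_j$. Classify the $j$ with $S_j\ne\emptyset$ according to the residue of $j$ modulo $3$ and the powers of two $\lambda,\mu\in[1/N,1]$ for which $\lambda(S_j)\in(\lambda/2,\lambda]$ and $\mu(S_j)\in(\mu/2,\mu]$. There are at most $3\Theta$ classes. Hence, by the induction hypothesis, some class $A$ satisfies
\begin{equation}\label{class}
|S|\le3\Theta\sum_{j\in A}|S_j|\le\frac{12\,\Theta|A|\beta^{h-1}}{\lambda\mu}.
\end{equation}
Since $\lambda(S)\le\lambda$ and $\mu(S)\le\mu$, nothing has to be deleted if $|A|\le3$.

Let $|A|\ge4$. Avoiding the least and the greatest elements of $A$, choose in $A$ indices $i_1<j_1<\dots<i_m<j_m$ with $m\ge|A|/5$. Take $F_\nu\in\operatorname{conv}(f_n)_{n\in S_{i_\nu}}$ and $G_\nu\in\operatorname{conv}(z_n)_{n\in S_{j_\nu}}$ with $\|F_\nu\|_{X_0'}\le\lambda$ and $\|G_\nu\|_{Y_0}\le\mu$. Denote by $t^-_j$ and $t^+_j$ the least and the greatest of the $t_n$, $n\in B_j$, and set
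\[
a_\nu=t^-_{i_\nu-1}/2,\qquad b_\nu=Nt^+_{i_\nu},\qquad c_\nu=t^-_{j_\nu}/N,\qquad d_\nu=2t^+_{j_\nu+1}.
\]
Distinct elements of $A$ differ by at least $3$, and $t_{n+1}\ge2Nt_n$. Therefore these numbers are ordered and separated as Definition \ref{shift} requires. Also, since $\lambda,\mu\ge1/N$,
\begin{equation}\label{JF}
J(1/b_\nu,F_\nu;\vX')\le\lambda,\qquad J(c_\nu,G_\nu;\vY)\le\mu .
\end{equation}

\textit{Step 2: use of the shift estimate.} Apply Lemma \ref{alt} to $\vX$, the functions $F_\nu$ and $\tau_\nu=2a_\nu$. Let $\lambda^*$ be the least power of two $\theta\in[1/N,1]$ for which $(A)$ holds; note that $(A)$ holds for $\theta=1$ with $E=\emptyset$. Define $\mu^*$ in the same way, using $\vY'$, the functions $G_\nu$ and $\tau_\nu=2/d_\nu$. We claim that
\begin{equation}\label{star}
|S|\lambda^*\mu^*\le960\,C_0\Theta k^\alpha\beta^{h-1}.
\end{equation}
If $\lambda^*<2/N$ or $\mu^*<2/N$, the left-hand side is at most $2$. Otherwise $(B)$ holds with $\theta=\lambda^*/2$ in the first application and with $\theta=\mu^*/2$ in the second. Let $u_\nu$ and $v_\nu$ be the resulting functions. By \eqref{dual} and \eqref{JF},
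\[
K(b_\nu,\lambda u_\nu;\vX)\ge1,\qquad K(1/c_\nu,\mu v_\nu;\vY')\ge1 .
\]
Moreover, $a_\nu\|u_\nu\|_{X_1}\le1$ and $d_\nu^{-1}\|v_\nu\|_{Y_1'}\le1$. So $x_\nu=\lambda u_\nu$ and $g_\nu=\mu v_\nu$ form an interlaced system, and \eqref{shiftest} gives
\[
m^{1-\alpha}\le16C_0\frac{\lambda\mu}{\lambda^*\mu^*}.
\]
Together with \eqref{class}, $|A|\le5m$ and $m\le k$, this proves \eqref{star}.

\textit{Step 3: deletions for $S$.} Let $F=\sum_{n\in S}\pi_nf_n$ and $E$ be given by $(A)$ with $\theta=\lambda^*$. Replace $f_n$ with $f_n\chi_{E^c}$ for those $n$ for which $\pi_n\ge N^{-2}$. The same convex combination of the new functions has norm at most $2\lambda^*+1/N\le3\lambda^*$ in $X_0'$. If $f_n$ was changed, then $n\in B_{i_\nu}$ for some $\nu$, and $n-\kappa\in B_{i_\nu-1}$. Thus the deleted piece satisfies
\[
\|f_n\chi_E\|_{X_0'}\le1,\qquad\|f_n\chi_E\|_{X_1'}\le4N^2a_\nu\le2N^2t_{n-\kappa}.
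\]
Treat the $z_n$ in the same way. The block $B_{j_\nu+1}$ is not the last one, so $n+\kappa\in B_{j_\nu+1}$ for $n\in B_{j_\nu}$. Hence a piece deleted from $z_n$ has norm at most $1$ in $Y_0$ and at most $4N^2/d_\nu\le2N^2/t_{n+\kappa}$ in $Y_1$. After these deletions $\lambda(S)\le3\lambda^*$ and $\mu(S)\le3\mu^*$, and \eqref{star} yields \eqref{inv} for $S$.

\textit{Step 4: all sets at once.} Stage $h$ consists in making simultaneously the deletions found for all $S$. By the monotonicity of $\lambda(\cdot)$ and $\mu(\cdot)$, we obtain \eqref{inv}. Each $n$ belongs to at most $2^{k\kappa}$ of the sets $S$. Therefore the sums $f_{n,\kappa}$ and $z_{n,\kappa}$ of the pieces deleted at this stage satisfy \eqref{err}. Different stages have different $\kappa$, and for all remaining $\kappa$ we take zero.

Let $\tilde f_n,\tilde z_n$ be the functions left after stage $H$. Now \eqref{inv} holds for every $S$, with $h=H$. Take $u,g\ge0$ in the unit balls of $X_0$ and $Y_0'$, and consider the sum $\sum_n\langle u,\tilde f_n\rangle\langle\tilde z_n,g\rangle$. All the factors are at most $1$, so the terms with a factor less than $1/N$ contribute at most $1$. Split the other indices into at most $\Theta$ sets $S$, on each of which the two factors lie in fixed dyadic intervals $(\lambda/2,\lambda]$ and $(\mu/2,\mu]$. For such a set $\lambda(S)\ge\lambda/2$ and $\mu(S)\ge\mu/2$, so it contributes at most $|S|\lambda\mu\le4\beta^H$. This proves \eqref{norm}.
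\end{proof}

\section{Proof of Theorem \protect\ref{main}}\label{Proof}

First we consider relation \eqref{Sr} with finitely many equal coefficients.

\begin{proposition}\label{poly}
Suppose that both $\vX,\vY$ and the reversed couples satisfy a shift $\alpha$-estimate. For each $\varepsilon>0$ there is a constant $C$, independent of $N$, $t_n$, $x$ and $y$, such that the inequality
\begin{equation}\label{polygon}
K(t,y;\vY)\le\max_{1\le n\le N}K(t_n,x;\vX)\min(1,t/t_n),\qquad t>0,
\end{equation}
implies $\|y\|_x\le CN^{\alpha+\varepsilon}$.
\end{proposition}

\begin{proof}
We may assume that $x,y\ge0$, $x\ne0$ and $N\ge8$. Put $p_n=K(t_n,x)$ and $q_n=p_n/t_n$, so that the right-hand side of \eqref{polygon} is $\max_n\min(p_n,q_nt)$. Among the points $(\lfloor\log_2p_n\rfloor,\lfloor\log_2q_n\rfloor)$ consider those which are maximal in the coordinatewise order, and keep one index for each of them. After renumbering we have $t_1<\dots<t_L$, $L\le N$, and
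\begin{equation}\label{lac}
p_{n+i}\ge2^{i-1}p_n,\qquad q_{n+i}\le2^{1-i}q_n,\qquad K(t,y)\le2\max_{n\le L}\min(p_n,q_nt).
\end{equation}

\textit{Step 1: disjoint functions.} For $n<L$ we have $K(p_n/q_{n+1},y)\le2p_n$. Hence $y=y'+y''$ with $\|y'\|_{Y_0}\le3p_n$ and $\|y''\|_{Y_1}\le3q_{n+1}$. Let $E_n=\{|y'|\ge y/2\}$ and $\Omega_n=E_1\cup\dots\cup E_n$. Since $p_1+\dots+p_n\le3p_n$,
\[
\|y\chi_{\Omega_n}\|_{Y_0}\le18p_n,\qquad\|y\chi_{\Omega_n^c}\|_{Y_1}\le6q_{n+1}.
\]
Also $\|y\|_{Y_0}\le2p_L$ and $\|y\|_{Y_1}\le2q_1$. Let $\Omega_0=\emptyset$ and let $\Omega_L$ be the whole space. Restricting $y$ to the sets $\Omega_n\setminus\Omega_{n-1}$, we get
\[
y=18\sum_{n=1}^Lp_nz_n,\qquad J(t_n,z_n;\vY)\le1,
\]
with pairwise disjoint $z_n\ge0$.

In the same way, the equalities $K(p_n/q_n,x)=p_n$ give increasing sets $\Omega_n'$, $1\le n\le L$, with $\|x\chi_{\Omega'_n}\|_{X_0}\le18p_n$ and $\|x-x\chi_{\Omega'_n}\|_{X_1}\le6q_n$. Let $\Omega_n'$ be empty for $n<1$ and the whole space for $n>L$, and put $A_n=\Omega'_{n+8}\setminus\Omega'_{n-8}$. By \eqref{lac},
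\[
K(t_n,x-x\chi_{A_n})\le24\cdot2^{-7}p_n<p_n/4.
\]
So \eqref{dual} provides $f_n\ge0$, supported in $A_n$, with
\[
J(1/t_n,f_n;\vX')\le1,\qquad\langle x,f_n\rangle\ge p_n/2 .
\]
The functions $f_n$ and $f_{n'}$ are disjoint when $|n-n'|\ge16$.

\textit{Step 2: the operator.} Fix an integer $H>1/\varepsilon$ and let $k=\lceil N^{1/H}\rceil$. Let $D$ be the least integer such that $D\ge16$ and $\Lambda:=2^{D-1}\ge2^{k+2}N^3$. Split the indices into residue classes modulo $D$. Fix one class and number it consecutively. Then $p_{n+1}\ge\Lambda p_n$ and $q_{n+1}\le q_n/\Lambda$, whence $t_{n+1}\ge\Lambda^2t_n$. Thus Proposition \ref{trim} applies. Since
\[
2N^2\sum_{\kappa\ge1}2^{k\kappa}\Lambda^{-\kappa}\le1/N,
\]
from \eqref{err}, \eqref{dual} and \eqref{rankone} we obtain
\begin{equation}\label{small}
\langle x,f_n-\tilde f_n\rangle\le p_n/N,\qquad\|p_n(z_n-\tilde z_n)\|_x\le1/N .
\end{equation}

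Apply Proposition \ref{trim} also to the reversed couples, with the points $1/t_n$ and the functions $f_n/t_n$, $t_nz_n$ taken in the opposite order. Here the role of $p_n$ is played by $K(1/t_n,x;X_1,X_0)=q_n$. Undoing the normalization, we get $0\le\hat f_n\le f_n$ and $0\le\hat z_n\le z_n$, which satisfy \eqref{small}, and also \eqref{norm} for the norm from $X_1$ to $Y_1$. We may use the same $C_0$ in both applications.

Put $f_n^*=\min(\tilde f_n,\hat f_n)$, $z_n^*=\min(\tilde z_n,\hat z_n)$ and $T=\sum_nf_n^*\otimes z_n^*$. The operator $T$ is positive and $\|T\|\le1+4\Theta\beta^H$. By \eqref{small}, $\langle x,f_n^*\rangle\ge p_n/2-2p_n/N\ge p_n/4$. Therefore
\[
\sum_np_nz_n\le4Tx+\sum_np_n(z_n-z_n^*),\qquad\text{and so}\qquad\Big\|\sum_np_nz_n\Big\|_x\le4\|T\|+2 .
\]
It remains to add up the $D$ classes. As $D=O(k+\log N)$ and $k\le2N^{1/H}$, we arrive at
\[
\|y\|_x\le C(H,C_0)\,N^{\alpha+1/H}(\log N)^{2H+3}\le CN^{\alpha+\varepsilon}.\qedhere
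\]
\end{proof}

In the opposite direction, we glue a sequence of bad interlaced systems into one function $\rho$. A gliding hump of a similar kind is used in \cite[Theorem 4.2]{Kal}.

\begin{proposition}\label{nec}
Let $0<r<\infty$. If the pair $\rho(\vX),\rho(\vY)$ is $r$-monotone for each $\rho\in\mathcal U$, then $\alpha_i(\vX,\vY)\le1/r$, $i=0,1$.
\end{proposition}

\begin{proof}
Reversing both couples does not change the relation $S_r$ (replace $t_n$ with $1/t_n$) and interchanges the variables of $\rho$. So it suffices to consider $i=0$. Assume that $1/r<\alpha<\alpha_0$. Then there are interlaced systems of arbitrarily large length $N$ with
\[
\Big\|\sum x_j\Big\|_{X_0}\Big\|\sum g_j\Big\|_{Y_0'}\le N^{1-\alpha}.
\]
Only $O(\log N)$ of the intervals $[a_j,d_j]$ meet $[N^{-3},N^3]$. Discard them, keep the side of $[N^{-3},N^3]$ which contains more intervals, and there keep every $\lceil\log_2N\rceil$-th index. At least $cN/\log N$ indices remain, with an absolute $c>0$, and consecutive remaining indices $j<j'$ satisfy $a_{j'}\ge N^2d_j$.

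Choose a sequence of such thinned systems, with original lengths $N_1<N_2<\dots$, $N_1\ge4$, all lying on the same side of $1$. We require that $N_{m+1}$ exceeds all numbers of the $m$-th system and their reciprocals. In particular, $N_{m+1}\ge N_m^3$. Enumerate all the intervals in increasing order, by the positive integers if they lie to the right of $1$ and by the negative integers otherwise. Let $I_m$ be the set of indices of the $m$-th system, and put
\[
U_m=\Big\|\sum_{j\in I_m}x_j\Big\|_{X_0},\qquad V_m=\Big\|\sum_{j\in I_m}g_j\Big\|_{Y_0'},\qquad\sigma_j=a_j/N_m\quad(j\in I_m).
\]
Then $U_m,V_m\ge1$ and $U_mV_m\le N_m^{1-\alpha}$. If $j\in I_m$ and $j+1\in I_{m'}$, then $a_{j+1}\ge\max(N_m,N_{m'})^2d_j$, and therefore
\begin{equation}\label{gap}
\sigma_{j+1}\ge N_md_j\ge4\sigma_j,\qquad c_{j+1}\ge4c_j .
\end{equation}
It follows that $\rho(\xi,\eta):=\sum_j2^j\min(\xi,\eta/\sigma_j)$ belongs to $\mathcal U$ and that, for each $j$,
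\begin{equation}\label{rho}
\rho(\xi,\eta)\le2^j(2\xi+4\eta/\sigma_{j+1}).
\end{equation}
The last term is absent if $j$ is the greatest index.

Let $\varepsilon_j=2^{-m}/U_m$ for $j\in I_m$. Then $u=\sum\varepsilon_jx_j\in X_0$. Since $\sigma_j\|x_j\|_{X_1}\le1/N_m$, we also have $v=\sum\varepsilon_j\sigma_jx_j\in X_1$. Clearly,
\[
x:=\sum_j2^j\varepsilon_jx_j\le\rho(u,v),
\]
so $x\in\rho(\vX)$, and $K(c_j,x)\ge2^j\varepsilon_j$.

By \eqref{dual}, there are $z_j\ge0$ with $J(c_j,z_j;\vY)\le1$ and $\langle z_j,g_j\rangle\ge1/2$. Put $w_j=2^{-m}N_m^{-1/r}$ for $j\in I_m$, so that $w\in l_r$, and let $y_m=\sum_{j\in I_m}w_j2^j\varepsilon_jz_j$. Using $K(t,z_j)\le\min(1,t/c_j)$ and \eqref{gap}, and summing two geometric progressions, we get
\[
K(t,y_m)\le4\max_{j\in I_m}w_jK(c_j,x)\min(1,t/c_j).
\]
Hence $y=\sum_m2^{-m}y_m$ belongs to $Y_0+Y_1$ and $xS_ry$. By the hypothesis, $y\le\rho(u',v')$ for some non-negative $u'\in Y_0$, $v'\in Y_1$. Then \eqref{rho} shows that
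\[
8^{-m}N_m^{-1/r}U_m^{-1}z_j\le2u'+4v'/\sigma_{j+1},\qquad j\in I_m .
\]
Integrate against $g_j$ and sum over $I_m$. Since $\|g_j\|_{Y_1'}\le d_j\le\sigma_{j+1}/N_m$, we obtain
\[
\tfrac12|I_m|\,8^{-m}N_m^{-1/r}U_m^{-1}\le2\|u'\|_{Y_0}V_m+4\|v'\|_{Y_1}\le CV_m .
\]
Consequently, $N_m^{\alpha-1/r}\le C'8^m\log N_m$ for all $m$. This contradicts $N_{m+1}\ge N_m^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(ii)\Rightarrow(i)$ is clear, $(i)\Rightarrow(iii)$ follows from Ovchinnikov's theorem, and $(iii)\Rightarrow(iv)$ from Proposition \ref{nec}.

$(iv)\Rightarrow(ii)$. Let $r<s$. Choose $\alpha\le1$ for which both shift estimates hold, and $\varepsilon>0$, so that $r(\alpha+\varepsilon)<1$. Assume \eqref{Sr} with $\|w\|_{l_r}\le1$. For $j\ge0$ put
\[
\Gamma_j=\{n:2^{-j-1}<w_n\le2^{-j}\},\qquad\psi_j(t)=\max_{n\in\Gamma_j}K(t_n,x)\min(1,t/t_n),
\]
with $\psi_j=0$ if $\Gamma_j$ is empty. Then $|\Gamma_j|\le2^{(j+1)r}$, $\psi_j\le K(\cdot,x)$ and $K(\cdot,y)\le\sum_j2^{-j}\psi_j$. The function $\psi_j$ is quasi-concave, so its least concave majorant is at most $2\psi_j$. By $K$-divisibility, $y=\sum_jy_j$ with $K(\cdot,y_j)\le2\gamma2^{-j}\psi_j$. Proposition \ref{poly} now gives
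\[
\|y\|_x\le C\sum_{j\ge0}2^{-j}2^{(j+1)r(\alpha+\varepsilon)},
\]
and the right-hand side is a finite constant independent of $x$ and $y$.
\end{proof}

\begin{remark}
Let $C_N$ be the supremum of $\|y\|_x$ under condition \eqref{polygon}. Proposition \ref{poly} and the last argument show that
\[
1/s(\vX,\vY)=\limsup_{N\to\infty}\frac{\log C_N}{\log N}.
\]
So the exponent also measures the growth of the Calder\'on--Mityagin constant with the number of points at which the $K$-functional of $x$ is used.
\end{remark}

\section{Applications: duality, convexification and weighted couples}\label{Appl}

Recall that the $p$-convexification $X^{(p)}$ has the norm $\||x|^p\|_X^{1/p}$. Avni and Cwikel \cite{AC} studied whether it preserves the \CM\ property, and proved that it does if the operators in \eqref{orb} can be chosen positive. For the exponent there is an exact formula, with no positivity assumption.

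\begin{corollary}
For all lattice couples and $1<p<\infty$,
\[
s(\vY',\vX')=s(\vX,\vY),\qquad s(\vX^{(p)},\vY^{(p)})=p\,s(\vX,\vY).
\]
\end{corollary}

\begin{proof}
Take the reciprocals of the numbers of an interlaced system, reverse their order and interchange the $x_j$ with the $g_j$. This gives an interlaced system for $\vY',\vX'$, and \eqref{shiftest} is unchanged. So the first equality follows from condition $(iv)$.

Next, $K(t,x;\vX^{(p)})^p$ is equivalent to $K(t^p,|x|^p;\vX)$, with constants depending only on $p$ (see \cite{AC}). Hence $xS_ry$ holds for the convexified couples if and only if $|x|^pS_{r/p}|y|^p$ holds for the original ones. Further, $x\in\rho(\vX^{(p)})$ if and only if $|x|^p\in\rho_p(\vX)$, where $\rho_p(\xi,\eta)=\rho(\xi^{1/p},\eta^{1/p})^p$. The map $\rho\mapsto\rho_p$ and its inverse preserve homogeneity and monotonicity, so this map is a bijection of $\mathcal U$ up to equivalence of functions. The second equality now follows from condition $(iii)$.
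\end{proof}

Finally, we show that the index \eqref{smax} of Astashkin and Nilsson is exactly the worst value of the exponent under a change of weights. For $s=\infty$ a statement of this kind, for the \CM\ property itself, is the main result of the first part of \cite{CNS}. As usual, $\|x\|_{X(\omega)}=\|\omega x\|_X$ for a positive measurable $\omega$.

\begin{theorem}
Let $\vX,\vY$ be couples of infinite dimensional lattices. The minimum, over all weights, of the exponent of the couples $(X_0(\omega_0),X_1(\omega_1))$ and $(Y_0(\omega_0'),Y_1(\omega_1'))$ equals $\min_{i=0,1}s_{\max}(X_i,Y_i)$.
\end{theorem}

\begin{proof}
Put $q=\sigma(X_0)$ and $p=\delta(Y_0)$, so that $1/\sigma(Y_0')=1-1/p$. These indices do not depend on the weights. Lower estimates in $X_0$ and $Y_0'$, applied to \eqref{shiftest}, give $\alpha_0\le(1/p-1/q)_+$. By Theorem \ref{main}, \eqref{smax} and symmetry, it suffices to find weights with $\alpha_0\ge1/p-1/q$ when $p<q$.

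By Schep's theorem \cite{Sch}, $l_{\sigma(Z)}$ is finitely lattice representable in each infinite dimensional Banach lattice $Z$. Split $\mathbb N$ into consecutive intervals $I_m$ of length $m$. There are pairwise disjoint normalized $x_j\ge0$ in $X_0$ with
\[
\Big\|\sum_{j\in I_m}x_j\Big\|_{X_0}\le2m^{1/q},\qquad m\in\mathbb N .
\]
Indeed, at step $m$ take $2m$ disjoint functions spanning an almost isometric copy of $l_q^{2m}$, and split the available set into two parts carrying $m$ of them each. On one part the index $\sigma$ is still $q>1$. Reserve this part for the later steps and keep the functions on the other. Similarly, there are pairwise disjoint normalized $g_j\ge0$ in $Y_0'$ with $\|\sum_{j\in I_m}g_j\|_{Y_0'}\le2m^{1-1/p}$.

Choose $f_j\ge0$ with $\|f_j\|_{X_0'}\le1$ and $\langle x_j,f_j\rangle=1/2$, and restrict $x_j$ and $f_j$ to $\{x_jf_j>0\}$. By Lozanovskii's factorization $L_1=X_1\cdot X_1'$ \cite{Loz}, we have $x_jf_j=h_jh_j'$ with non-negative $h_j,h_j'$ in the unit balls of $X_1,X_1'$. Let $b_j=16^j$. Put $\omega=h_j/(b_jx_j)$ on the support of $x_j$, and $\omega=1$ off these supports. Then
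\[
\|x_j\|_{X_1(\omega)}\le1/b_j,\qquad\|f_j\|_{X_1(\omega)'}\le b_j .
\]
Thus, in the couple $(X_0,X_1(\omega))$, the function $2x_j$ satisfies the conditions of Definition \ref{shift} with $a_j=b_j/2$ and $b_j$. The same construction in $\vY'$, with $1/(2b_j)$ in place of $b_j$, gives a weight on $Y_1$ for which $2g_j$ satisfies them with $c_j=2b_j$ and $d_j=4b_j$. For the system indexed by $I_m$, the product of the norms in \eqref{shiftest} is at most $16m^{1-1/p+1/q}$. Hence $\alpha_0\ge1/p-1/q$.
\end{proof}

\section*{Appendix: Two examples concerning the sharpness of Theorem \protect\ref{main}}

\subsection*{Power functions do not suffice}
The first example, in the spirit of \cite{MO}, has $K$-monotone complex interpolation spaces and the worst possible exponent. On $\{2,3,\dots\}$ let
\[
\|x\|_{X_0}=\sup_j|x_{2j}|+\sum_j|x_{2j+1}|,\qquad X_1=X_0(1/\tau_n),\qquad\tau_n=2^{2^n}.
\]
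We have $|x_n|\le K(\tau_n,x)\le\sum_i|x_i|\min(1,\tau_n/\tau_i)$. Hence, for $0<\theta<1$, the inequality $K(\cdot,y)\le K(\cdot,x)$ implies
\[
\tau_n^{-\theta}|y_n|\le\tau_n^{-\theta}|x_n|+\varepsilon_n\sup_i\tau_i^{-\theta}|x_i|,
\]
where the numbers $\varepsilon_n=\sum_{i\ne n}(\tau_i/\tau_n)^\theta\min(1,\tau_n/\tau_i)$ are summable. So both complex interpolation spaces, namely $X_0(\tau_n^{-\theta})$ and the closure in it of the finitely supported sequences, are $K$-monotone. On the other hand, the unit vectors $e_{2j}\in X_0$ and $e_{2j+1}\in X_0'$ form interlaced systems with $2a_j=b_j=\tau_{2j}$ and $c_j=d_j/2=\tau_{2j+1}$. Both norms in \eqref{shiftest} equal $1$, and therefore $s(\vX,\vX)=1$.

\subsection*{The critical exponent cannot be included}
We construct couples for which all pairs $\rho(\vX),\rho(\vY)$ are $\infty$-monotone, but the relative \CM\ property fails.

Let $M_0=1$ and $M_h=2^{M_{h-1}+2}M_{h-1}$. The sets $(iM_h,(i+1)M_h]\cap\mathbb N$, $i\ge0$, will be called \textit{cells of height $h$}. For $h\ge1$ such a cell $Q$ has $2^{M_{h-1}+2}$ children $Q'$ of height $h-1$. Define
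\[
\|a\|_{\{n\}}=|a_n|,\qquad\|a\|_Q=\max\Big(\max_{Q'}\|a\|_{Q'},\ 2\operatorname*{Ave}_{Q'}\|a\|_{Q'}\Big),\qquad\|a\|_E=\sup_Q\|a\|_Q .
\]
Then $E$ is a lattice and $\|a\|_{l_\infty}\le\|a\|_E\le\|a\|_{l_1}$. The constant sequence $\mathbf 1$ is not in $E$, because $\|\mathbf 1\|_Q=2^h$. Put
\[
\vX=(l_\infty,l_1(2^{-n})),\qquad\vY=(E,l_\infty(2^{-n})).
\]

Let $x\in\rho(\vX)$ and $K(\cdot,y)\le K(\cdot,x)$. We may assume that $|x_n|\le\rho(1,2^nb_n)$, where $b_n>0$ and $\sum b_n\le1$. Call a cell $Q$ \textit{light} if $b_n\le2^{1-|Q|}$ for all $n\in Q$. Singletons and subcells of light cells are light, and the maximal light cells form a partition of $\mathbb N$. Let $Q=[p,q]$ be one of them, and put $P=\rho(1,2^p)$, $R=\rho(2^{-q},1)$. Then $|x_n|\le P$ for $n\le q$, and by the superadditivity of $\rho$,
\[
\sum_{n>q}2^{-n}|x_n|\le\sum_{n>q}\rho(2^{-n},b_n)\le R .
\]
Thus $K(P/R,y)\le2P$, and $y=y'+y''$ with $\|y'\|_E\le3P$ and $|y_n''|\le3R2^n=3\rho(2^{n-q},2^n)$. For $n\in Q$ it follows that
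\[
|y_n|\le\rho(u_n,6\cdot2^n),\qquad u_n:=|y_n'|/P+3\cdot2^{n-q}.
\]
This defines a sequence $u$ with $\|u\|_Q\le9$ for every light cell. Since $\sum b_n\le1$, fewer than $2^{M_{h-1}}$ cells of height $h-1$ are not light. They form at most a quarter of the children of any cell of height $h$. As $2(9+36/4)=36$, induction on the height gives $\|u\|_E\le36$. Hence $y\in\rho(\vY)$.

Now let $x=y=(2^{n/2})_{n\ge1}$. Both $K(t,x;\vX)$ and $K(t,y;\vY)$ are equivalent to $\min(t,\sqrt t)$. Suppose that $y=Tx$ with $T:\vX\to\vY$, and put $T_{mn}=(Te_n)_m$. The series $\sum2^{n/2}e_n$ converges in $X_1$, so
\[
1=\sum_n2^{(n-m)/2}T_{mn},\qquad|T_{mn}|\le\|T\|\min(1,2^{m-n}).
\]
The $n$-th term is at most $\|T\|2^{-|n-m|/2}$ in modulus. Therefore $\sup_n|T_{mn}|\ge c$ for some $c>0$ and all $m$. But $\max_{n\le N}|Te_n|$ does not exceed the average of $|T\sum_{n\le N}\pm e_n|$ over all signs, and so its norm in $E$ is at most $\|T\|$. By the Fatou property, $\mathbf 1\in E$, a contradiction.

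\end{document}
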